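\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The optimal smoothness of isotropic Gaussian processes\\ on compact metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Completely monotone functions of the resistance metric, and of the Whittle--Mat\'ern metrics $d_\kappa$ which generalise it, are covariance functions on every compact metric graph. The resulting processes are never smoother than Brownian motion, and the Mat\'ern family is covered only for $\nu\le1/2$. We determine the exact limit on smoothness. Let the graph have maximum degree $m\ge3$, and put $\alpha_m=1+(2/\pi)\arcsin\{1/(m-1)\}$. For every $\kappa\ge0$, we show that each non-constant covariance $r(d_\kappa)$ satisfies $r(0)-r(h)\ge ch^{\alpha_m}$ near the origin. Conversely, every completely monotone function of $d_\kappa^{\alpha_m}$ that decays sufficiently is a covariance. In particular, the Mat\'ern model is valid for some range if and only if $\nu\le\alpha_m/2$, which is $2/3$ when $m=3$. We also show that for every graph and every $\kappa$ there is an exponent $\alpha_*>1$ such that all completely monotone functions of $d_\kappa^{\alpha_*}$ are covariances, with no decay condition. For the resistance metric on a tree with $n\ge3$ edges, $\alpha_*\ge\alpha_n$, with equality for stars.
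\end{abstract}

\section{Introduction}\label{sec:intro}

A street or river network is naturally described by a compact metric graph $\Gamma$, and a convenient model for data on it is a Gaussian process whose covariance is a function $r$ of a distance. The local behaviour of such an isotropic process is governed by the rate at which $r(0)-r(h)$ vanishes as $h\downarrow0$. In Euclidean space this rate can be $h^\alpha$ for any $\alpha\in(0,2]$, and $\alpha$ is routinely estimated. To do the same on a network, one needs to know which values of $\alpha$ are possible.

\citet{anderes2020} proved that completely monotone functions of the resistance metric are valid on graphs with Euclidean edges. \citet{bolin_simas2026} introduced the Whittle--Mat\'ern metrics $d_\kappa$, $\kappa\ge0$, of which $d_0$ is the resistance metric. Their main result, Theorem~3, states that $r(d_\kappa)$ is positive semidefinite on every compact metric graph when $r$ is completely monotone. All these models have $\alpha\le1$. On trees, \citet[Theorem~4]{anderes2020} obtained a larger class through an embedding in $\ell_1$, but its members are scale mixtures of a function with a corner at the origin, and are no smoother. Smoother processes have been constructed by giving up isotropy \citep{bsw2024} or by replacing the metric \citep{filosi2026,alegria2026}, and the last of these works treats $\nu=1/2$ as the largest Mat\'ern smoothness available for the geodesic metric on a tree. In the other direction, a vertex of degree $m$ can be tested against one point on each incident edge, in the manner of \citet[Section~5]{anderes2020} and \citet{doust_weston2008}. This gives $\alpha\le\log_2\{2m/(m-1)\}$, which is about $1.58$ for $m=3$.

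In this work we close the gap between these bounds. On every compact metric graph with maximum degree $m\ge3$, and for every $\kappa\ge0$, the largest possible exponent is
\begin{equation}\label{eq:alpha}
\alpha_m=1+\frac2\pi\arcsin\Big(\frac1{m-1}\Big).
\end{equation}
It does not depend on $\kappa$, the edge lengths or the cycles of the graph. The upper bound requires no assumption on $r$, and it is attained by Mat\'ern and powered exponential covariances of sufficiently short range.

We also enlarge the class of \citet{bolin_simas2026} without restricting the range: on every graph, their theorem remains true when $d_\kappa$ is replaced by a suitable power $d_\kappa^{\alpha_*}$ with $\alpha_*>1$. The best such exponent is known as the supremal negative type or fractional index of the metric \citep{istas2012}. \citet{doust_weston2008} showed that it exceeds one for the finite set of vertices of a tree. Their argument uses a gap which tends to zero as the edges are subdivided, so it does not extend to all points of the edges.

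The proofs adapt three classical devices. These are the Mellin analysis of homogeneous kernels that underlies Hilbert's inequality \citep[Chapter~IX]{hlp1952}, localisation by a quadratic partition of unity \citep[Chapter~3]{cycon1987}, and the testing of a critical quadratic form against truncations of its ground state \citep[see][]{pinchover2006}.

\section{Metrics and radial functions}\label{sec:setting}

Throughout, $\Gamma$ is a connected compact metric graph with geodesic metric $d$ and maximum degree $m$. Loops and parallel edges are allowed, and a loop adds two to the degree of its vertex. Thus $m\ge3$ unless $\Gamma$ is an interval or a circle. Let $H^1(\Gamma)$ consist of the continuous functions that are in $H^1$ on each edge. The Whittle--Mat\'ern metrics can be written as
\begin{equation}\label{eq:metric}
d_\kappa(s,t)=\sup_u\frac{\{u(s)-u(t)\}^2}{q_\kappa(u)},\qquad
q_\kappa(u)=\int_\Gamma(u'^2+\kappa^2u^2),
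\end{equation}
where the supremum is over non-constant $u\in H^1(\Gamma)$ \citep[proof of Proposition~2]{bolin_simas2026}. By Theorem~1 of that paper, $d_\kappa$ is a metric, is continuous in $\kappa\ge0$, and is unaffected by inserting vertices of degree two. Moreover $d_\kappa\le d$, and $d_0=d$ on trees.

For a symmetric kernel $K$ and a signed measure $\mu$, write $K[\mu]=\iint K\,d\mu\,d\mu$. Measures on $\Gamma$ are finitely supported unless stated otherwise, and a \emph{contrast} is a measure of total mass zero. The kernel is \emph{conditionally negative definite} if $K[\mu]\le0$ for all contrasts. If $K$ vanishes on the diagonal, Schoenberg's theorem states that this holds if and only if $e^{-\lambda K}$ is positive semidefinite for all $\lambda>0$, and the property then passes to $K^\theta$ for $0<\theta<1$. By Bernstein's theorem, the completely monotone functions on $[0,\infty)$ are the Laplace transforms of finite positive measures on $[0,\infty)$. See \citet{berg1984} for these facts.

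\begin{definition}
For $\alpha>0$, the class $\mathcal M_\alpha$ consists of the functions $r(h)=\psi(h^\alpha)$ with $\psi$ completely monotone on $[0,\infty)$.
\end{definition}

The theorem of \citet{bolin_simas2026} concerns $\mathcal M_1$. The powered exponential function $\exp\{-(\beta h)^\alpha\}$ and the generalised Cauchy function $\{1+(\beta h)^\alpha\}^{-\xi/\alpha}$, with $\beta,\xi>0$, belong to $\mathcal M_\alpha$. The Mat\'ern function
\begin{equation}\label{eq:matern}
r(h)=\frac{2^{1-\nu}}{\Gamma(\nu)}(\beta h)^\nu K_\nu(\beta h)
\end{equation}
belongs to $\mathcal M_1$ for $\nu\le1/2$ \citep[Table~1]{anderes2020}. The following elementary proposition places the next range of $\nu$ in the same scale. All proofs are in the appendix.

\begin{proposition}\label{prop:classes}
The following hold.
\begin{enumerate}
\item[i.] If $\alpha<\alpha'$, then $\mathcal M_\alpha$ is a proper subset of $\mathcal M_{\alpha'}$.
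\item[ii.] For $1/2<\nu<1$, the function \eqref{eq:matern} belongs to $\mathcal M_{2\nu}$, and $1-r(h)\sim c_\nu(\beta h)^{2\nu}$ as $\beta h\to0$, where $c_\nu>0$.
\end{enumerate}
\end{proposition}

\section{Isotropic Gaussian processes}\label{sec:main}

\subsection{The optimal smoothness}

Our main result identifies \eqref{eq:alpha} as the boundary between existence and non-existence, and shows that the boundary case exists.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a compact metric graph with maximum degree $m\ge3$, and let $\kappa\ge0$.
\begin{enumerate}
\item[i.] For any $0<h_1<h_2$ there is $\varepsilon=\varepsilon(\Gamma,\kappa,h_1,h_2)>0$ such that $r(d_\kappa)$ is strictly positive definite for every $r\in\mathcal M_{\alpha_m}$ with $r(h_2)<\varepsilon r(h_1)$.
\item[ii.] Let $r:[0,\infty)\to\mathbb R$ be any function for which $r(d_\kappa)$ is positive semidefinite and not constant. Then there are $c,h_0>0$ such that
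\begin{equation}\label{eq:lower}
r(0)-r(h)\ge ch^{\alpha_m},\qquad0\le h\le h_0.
\end{equation}
Part (ii) also holds with $d$ in place of $d_\kappa$.
\end{enumerate}
\end{theorem}

Part (i) applies to $\exp\{-(\beta h)^{\alpha_m}\}$ for large $\beta$, so the order in \eqref{eq:lower} cannot be improved, even by a slowly varying factor. By part (ii), a single junction limits the smoothness everywhere on the network. In particular, no non-constant isotropic process is mean-square differentiable along an edge.

\subsection{Models with unrestricted range}

Let $\alpha_*=\alpha_*(\Gamma,\kappa)$ be the supremum of those $\alpha$ for which $d_\kappa^\alpha$ is conditionally negative definite. The next theorem shows when the decay condition can be omitted.

\begin{theorem}\label{thm:allranges}
Let $\Gamma$ be a compact metric graph and let $\kappa\ge0$.
\begin{enumerate}
\item[i.] $r(d_\kappa)$ is positive semidefinite for every $r\in\mathcal M_\alpha$ if and only if $\alpha\le\alpha_*$.
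\item[ii.] $\alpha_*>1$. If $m\ge3$, then $\alpha_*\le\alpha_m$.
\item[iii.] If $\Gamma$ is a tree with $n\ge3$ edges, then $\alpha_*(\Gamma,0)\ge\alpha_n$. Equality holds for a star, whatever its edge lengths.
\item[iv.] For each $\kappa$, the infimum of $\alpha_*(\Gamma,\kappa)$ over trees of maximum degree three is one.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) strictly extend Theorem~3 of \citet{bolin_simas2026} on every graph. Part (iv) shows that the decay condition in Theorem~\ref{thm:main}\,(i) cannot be dropped, even if $\alpha_m$ is replaced by any smaller exponent above one. The reason is that several nearby junctions act at long range as one junction of high degree.

\section{Application: parametric families}\label{sec:families}

The two theorems divide the smoothness parameter of the standard models into three regimes.

\begin{corollary}\label{cor:matern}
Let $m\ge3$ and $\kappa\ge0$. Let $r$ be the Mat\'ern function \eqref{eq:matern} with $\nu=\alpha/2$, or the function $\exp\{-(\beta h)^\alpha\}$. Then $r(d_\kappa)$ is positive semidefinite
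\begin{enumerate}
\item[i.] for all $\beta>0$, if $\alpha\le\alpha_*$;
\item[ii.] for all sufficiently large $\beta$ and for no sufficiently small $\beta>0$, if $\alpha_*<\alpha\le\alpha_m$;
\item[iii.] for no $\beta>0$, if $\alpha>\alpha_m$.
\end{enumerate}
\end{corollary}

The largest Mat\'ern smoothness is therefore $2/3$ for $m=3$, and approximately $0.608$, $0.580$ and $0.564$ for $m=4,5,6$. Conclusions (i) and (iii) also hold for the generalised Cauchy family with any $\xi$. In the intermediate regime, that model is valid for each $\beta$ once $\xi$ is large, since $r(2)/r(1)\to0$ as $\xi\to\infty$.

\section{Discussion}

Theorem~\ref{thm:main} settles the attainable smoothness on every compact metric graph with a junction. It shows that $\nu\le1/2$ is never the true restriction, and also that the changes of metric made by \citet{filosi2026} and \citet{alegria2026} cannot be avoided if differentiable isotropic processes are wanted.

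Some quantitative questions remain. We do not give a numerical value for $\varepsilon$, or an explicit lower bound for $\alpha_*-1$ beyond Theorem~\ref{thm:allranges}\,(iii), and we do not show that the valid values of $\beta$ in Corollary~\ref{cor:matern}\,(ii) form an interval. Explicit bounds would be needed to constrain a likelihood optimisation to valid models.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\section{Proofs}

\subsection{Preliminaries}

After subdividing, we may assume that $\Gamma$ has no loops or parallel edges. Edges are closed intervals, and $c,C$ are positive constants that may change from line to line. A function on $\Gamma$ is called smooth if it is continuous and is $C^\infty$ on each edge.

\medskip\noindent\emph{A reference norm.}
Let $\mathcal H$ be the space of continuous functions on $\Gamma$ that lie in $H^{6/5}(e)$ for every edge $e$, with the direct sum norm. Put $\|\mu\|=\sup\{|\mu(u)|:\|u\|_{\mathcal H}\le1\}$, which is positive for $\mu\ne0$. Since $H^{6/5}(e)$ is an algebra,
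\begin{equation}\label{eq:mult}
\|u\mu\|\le C\|u\|_{\mathcal H}\|\mu\|.
\end{equation}
The inequality $(1+\xi_1^2)(1+\xi_2^2)\le(1+\xi_1^2+\xi_2^2)^2$ gives $H^{2\sigma}(\mathbb R^2)\subset H^\sigma(\mathbb R)\otimes H^\sigma(\mathbb R)$ for $\sigma\ge0$. A continuous kernel $S$ that is in $H^{12/5}$ on each rectangle $e\times e'$ therefore belongs to $\mathcal H\otimes\mathcal H$, and
\begin{equation}\label{eq:tame}
|S[\mu]|\le C\max_{e,e'}\|S\|_{H^{12/5}(e\times e')}\,\|\mu\|^2.
\end{equation}
On a rectangle we have
\begin{equation}\label{eq:embed}
\|S\|_{H^\sigma}\le C_\sigma\big(\|S\|_{W^{2,\infty}}+\|S\|_{W^{3,1}}\big),\qquad\sigma<5/2.
\end{equation}
Indeed, a derivative $\phi$ of $S$ of order at most two, extended by zero, is bounded and of bounded variation. Hence $\|\phi(\cdot+z)-\phi\|_{L^2}^2\le2\|\phi\|_{L^\infty}\|\phi\|_{BV}|z|$, which bounds $\phi$ in every Sobolev space of order below $1/2$.

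\medskip\noindent\emph{Local form of the metric.}
Define $p$ on $e\times e'$ as follows. If $e=e'$, let $p=|x-y|$. If $e\ne e'$ share a vertex, let $p=x+y$, with coordinates measured from that vertex. If the edges are disjoint, let $p=0$. Put $E_\alpha=d_\kappa^\alpha-p^\alpha$.

\begin{lemma}\label{lem:metric}
The following hold.
\begin{enumerate}
\item[(i)] On $e\times e'$ with $e\ne e'$, and on each of the triangles $\{x\le y\}$ and $\{x\ge y\}$ in $e\times e$, the metric $d_\kappa$ is the restriction of a $C^\infty$ function on $\mathbb R^2$. If $e$ and $e'$ intersect, then $d_\kappa=p+O(p^2)$.
\item[(ii)] Let $1<\alpha\le4/3$. Then $E_\alpha$ is $C^2$ on each rectangle. If $e$ and $e'$ intersect, its derivatives of order $j\le3$ are bounded by $Cp^{\alpha+1-j}$.
\item[(iii)] $E_\alpha\to E_1$ in $H^{12/5}(e\times e')$ as $\alpha\downarrow1$.
\end{enumerate}
\end{lemma}

\begin{proof}
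We use the bridge decomposition; compare \citet{bolin_simas2026} and \citet{bcsw2026}. Integration by parts shows that $H^1(\Gamma)$ is the $q_\kappa$-orthogonal sum of the spaces $H_0^1(e)$ and the finite-dimensional space of continuous functions with $u''=\kappa^2u$ on each edge. Let $(u_i)$ be an orthonormal basis of the latter, modulo constants if $\kappa=0$. By \eqref{eq:metric},
\[
d_\kappa(s,t)=\sum_i\{u_i(s)-u_i(t)\}^2+G(s,s)+G(t,t)-2G(s,t).
\]
Here $G$ vanishes between different edges. On an edge of length $\ell$,
\[
G(x,y)=\frac{\sinh(\kappa x)\sinh\{\kappa(\ell-y)\}}{\kappa\sinh(\kappa\ell)},\qquad x\le y,
\]
which is read as $x(\ell-y)/\ell$ if $\kappa=0$. This proves smoothness. Since $\partial_xG-\partial_yG=1$ on the diagonal, $d_\kappa=p+O(p^2)$ on $e\times e$. On adjacent edges the gradient at the origin is then $(1,1)$, which gives (i).

On a triangle, $d_\kappa=p(1+pb)$ with $b$ smooth and $1+pb>0$. Thus $E_\alpha=p^{\alpha+1}b_\alpha$, where $b_\alpha=\alpha b\int_0^1(1+\theta pb)^{\alpha-1}d\theta$ is smooth uniformly in $\alpha$. On adjacent edges, $d_\kappa=p(1+v)$, where $1+v\ge c$ and the derivatives of $v$ of order $j$ are $O(p^{1-j})$. On disjoint edges, $d_\kappa$ is smooth and positive. Differentiation gives (ii), uniformly in $\alpha$.

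The third derivatives are $O\{1+(\alpha-1)p^{\alpha-2}\}$ on triangles and $O(p^{-1})$ on adjacent edges, so they are bounded in $L^1$ uniformly in $\alpha$. By \eqref{eq:embed}, the $E_\alpha$ are bounded in $H^\sigma$ for some $\sigma>12/5$, and hence relatively compact in $H^{12/5}$. Pointwise convergence now gives (iii).
\end{proof}

\medskip\noindent\emph{Flows.}
Every contrast $\mu$ has a \emph{flow}, meaning a family $f=(f_e)$ of step functions with $\mu(u)=\sum_e\int_ef_eu'$ for $u\in H^1(\Gamma)$. For $\delta_t-\delta_s$ one takes the signed indicator of a path from $s$ to $t$. Conversely, every family of step functions is the flow of a contrast. If $K$ is continuous, and is in $C^1\cap W^{2,1}$ on each rectangle, then summing its increments over subrectangles gives
\begin{equation}\label{eq:flow}
K[\mu]=\sum_{e,e'}\int_e\int_{e'}\partial_x\partial_yK(x,y)f_e(x)f_{e'}(y)\,dy\,dx.
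\end{equation}
For $1<\alpha<2$ and compactly supported step functions $f,g$ on $[0,\infty)$, put
\[
W_\alpha(f)=\iint|x-y|^{\alpha-2}f(x)f(y)\,dx\,dy,\qquad
V_\alpha(f,g)=\iint(x+y)^{\alpha-2}f(x)g(y)\,dx\,dy.
\]
The Fourier transform of $|x|^{\alpha-2}$ gives, with $\hat f(\xi)=\int e^{-i\xi x}f(x)\,dx$,
\begin{equation}\label{eq:fourier}
\alpha(\alpha-1)W_\alpha(f)=\frac{\Gamma(\alpha+1)\sin(\pi\alpha/2)}\pi\int|\xi|^{1-\alpha}|\hat f(\xi)|^2\,d\xi.
\end{equation}
Let $s_\alpha=\sin\{\pi(\alpha-1)/2\}$, so that $(m-1)s_{\alpha_m}=1$. The second part of the next lemma supplies the margin needed at the critical exponent.

\begin{lemma}\label{lem:mellin}
The following hold.
\begin{enumerate}
\item[(i)] $V_\alpha$ is positive semidefinite, and $|V_\alpha(f,g)|\le s_\alpha\{W_\alpha(f)+W_\alpha(g)\}/2$.
\item[(ii)] Let $m\ge3$ and $\alpha=\alpha_m$. For all step functions $f$ supported in $[0,1]$,
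\[
W_\alpha(f)-(m-1)V_\alpha(f,f)\ge c\|f\|_{H^{-1/5}(\mathbb R)}^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $x=e^u$ turns both forms into convolution forms in $e^{\alpha u/2}f(e^u)$, with integrable kernels. With $z=1-\alpha/2+i\omega$ and $B$ the beta function, their Fourier transforms are
\begin{align*}
\int_0^\infty(1+y)^{\alpha-2}y^{z-1}dy&=\frac{|\Gamma(z)|^2}{\Gamma(2-\alpha)}=:2\pi v_\alpha(\omega),\\
\int_0^\infty|1-y|^{\alpha-2}y^{z-1}dy&=B(z,\alpha-1)+B(\bar z,\alpha-1)=2\pi v_\alpha(\omega)\frac{\cosh(\pi\omega)}{s_\alpha}.
\end{align*}
The last equality uses $z+\alpha-1=1-\bar z$ and the reflection formula. Writing $\tilde f(z)=\int_0^\infty f(x)x^{z-1}dx$, we obtain
\begin{equation}\label{eq:mellin}
\begin{aligned}
V_\alpha(f,f)&=\int v_\alpha(\omega)|\tilde f(\alpha/2+i\omega)|^2d\omega,\\
W_\alpha(f)&=s_\alpha^{-1}\int\cosh(\pi\omega)v_\alpha(\omega)|\tilde f(\alpha/2+i\omega)|^2d\omega.
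\end{aligned}
\end{equation}
Thus $0\le V_\alpha(f,f)\le s_\alpha W_\alpha(f)$, and (i) follows by the Cauchy--Schwarz inequality.

For (ii), let $\Psi(z)=z(1+z)^{-(1+\alpha)/2}\tilde f(\alpha/2+z)$. By Stirling's formula, $\cosh(\pi\omega)v_\alpha(\omega)$ is bounded above and below by positive multiples of $(1+\omega^2)^{(1-\alpha)/2}$. Also $1-1/\cosh(\pi\omega)\ge c\omega^2/(1+\omega^2)$. Hence \eqref{eq:mellin} gives
\[
W_\alpha(f)-(m-1)V_\alpha(f,f)\ge c\int|\Psi(i\omega)|^2d\omega.
\]
Because $f$ is supported in $[0,1]$, the function $\tilde f(\alpha/2+z)$ is the Laplace transform of an element of $L^2(0,\infty)$. The remaining factor in $\Psi$ is bounded and analytic on $\operatorname{Re}z>0$. Thus $\Psi$ belongs to the Hardy space of this half-plane, and its $L^2$ norm on any vertical line is at most that on the imaginary axis. Since $\alpha\le4/3$, we may take the line $\operatorname{Re}z=7/10-\alpha/2>0$, which gives
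\[
\int|\Psi(i\omega)|^2d\omega\ge c\int(1+\omega^2)^{-1/5}|\tilde f(7/10+i\omega)|^2d\omega\ge cW_{7/5}(f).
\]
The last step is \eqref{eq:mellin} with exponent $7/5$. The claim follows from \eqref{eq:fourier}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $m\ge3$ and $\alpha=\alpha_m$. Every $o\in\Gamma$ has an open neighbourhood $U$ such that $-d_\kappa^\alpha[\mu]\ge c\|\mu\|^2$ for all contrasts supported in $U$.
\end{lemma}

\begin{proof}
For small $\rho$, dilation identifies the closed geodesic ball of radius $\rho$ about $o$ with a star $\Gamma_0$ having at most $m$ edges, each of length one. Orient these edges outwards, and let $\|\cdot\|_0$ be the reference norm on $\Gamma_0$. For a contrast on $\Gamma_0$ with flow $(f_i)$, equation \eqref{eq:flow} and Lemma~\ref{lem:mellin} give
\begin{align*}
\frac{-p^\alpha[\mu]}{\alpha(\alpha-1)}&=\sum_iW_\alpha(f_i)-\sum_{i\ne j}V_\alpha(f_i,f_j)\\
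&\ge\sum_i\{W_\alpha(f_i)-(m-1)V_\alpha(f_i,f_i)\}\ge c\sum_i\|f_i\|_{H^{-1/5}}^2\ge c\|\mu\|_0^2.
\end{align*}
The last inequality follows from $\mu(u)=\sum_i\int f_iu'$, on extending $u$ from each edge to $H^{6/5}(\mathbb R)$.

Under the dilation, $\rho^{-\alpha}d_\kappa^\alpha$ becomes $p^\alpha+S_\rho$, where $S_\rho(x,y)=\rho^{-\alpha}E_\alpha(\rho x,\rho y)$ is continuous on $\Gamma_0\times\Gamma_0$. By Lemma~\ref{lem:metric}(ii), applied with $o$ as a vertex, its derivatives of order $j\le3$ are bounded by $C\rho p^{\alpha+1-j}$. Therefore $|S_\rho[\mu]|\le C\rho\|\mu\|_0^2$ by \eqref{eq:tame} and \eqref{eq:embed}. Fix $\rho$ so small that this is at most half of the preceding lower bound for $-p^\alpha[\mu]$. Restriction of functions in $\mathcal H$ to the ball is bounded, so $\|\mu\|\le C\|\mu\|_0$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:classes}}

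If $\psi$ is completely monotone and $0<\theta<1$, then so is $\psi(w^\theta)$. This gives the inclusion in (i). It is proper because $\exp(-w^{\alpha'/\alpha})$ is not convex.

For (ii), take $\beta=1$ and put $\psi(w)=r(h)$ with $h=w^{1/(2\nu)}$. Since $(h^\nu K_\nu)'=-h^\nu K_{1-\nu}$,
\[
-\psi'(w)=\frac{2^{-\nu}}{\Gamma(\nu+1)}h^{1-\nu}K_{1-\nu}(h).
\]
This is a positive multiple of a Mat\'ern function with smoothness $1-\nu<1/2$. It is completely monotone in $h$, hence in $w$, and it has a finite positive limit at zero. As $\psi>0$, both claims follow.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}\,(i)}

Put $\alpha=\alpha_m$ and $D=d_\kappa^\alpha$. We bound $e^{-\lambda D}[\mu]$ from below for each $\lambda\ge0$, with constants independent of $\lambda$ and $\mu$, and then integrate over $\lambda$.

Cover $\Gamma$ by finitely many neighbourhoods $U_j$ from Lemma~\ref{lem:local}. Choose smooth $\chi_j\ge0$, supported in $U_j$, with $\sum_j\chi_j^2=1$, and put $\Phi(s,t)=\sum_j\chi_j(s)\chi_j(t)$. Since $\Phi=1$ on the diagonal, there is $a\in(0,h_1^\alpha]$ such that $\Phi\ge1/2$ wherever $D\le a$.

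\medskip\noindent\emph{Step 1: large $\lambda$.}
Let $\theta\in C^\infty(\mathbb R)$ agree with the logarithm on $[1/2,\infty)$, and put $L=\theta(\Phi)$ and $N=\lambda D+L$. Then
\begin{equation}\label{eq:split}
e^{-\lambda D}=\Phi e^{-N}+T,\qquad T=e^{-\lambda D}(1-\Phi e^{-L}).
\end{equation}
The kernel $T$ vanishes where $D\le a$ and is smooth on every rectangle. Hence \eqref{eq:tame} gives
\begin{equation}\label{eq:tail}
|T[\mu]|\le C\lambda^3e^{-a\lambda}\|\mu\|^2,\qquad\lambda\ge1.
\end{equation}
The kernel $L$ is smooth on every rectangle and vanishes on the diagonal. By Lemma~\ref{lem:local} and \eqref{eq:tame}, for all large $\lambda$ we have $-N[\eta]\ge\|\eta\|^2$ for every contrast $\eta$ supported in some $U_j$.

For $z\in U_j$, put $K_z(s,t)=N(s,z)+N(t,z)-N(s,t)$ and $w_z=e^{-N(\cdot,z)}$. If $\eta$ is supported in $U_j$ and has total mass $M$, then
\[
K_z[\eta]=-N[\eta-M\delta_z]\ge\|\eta-M\delta_z\|^2.
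\]
In particular, all pointwise integer powers of $K_z$ are positive semidefinite on $U_j$, by the Schur product theorem. Thus $e^{K_z}[\eta]\ge M^2+K_z[\eta]\ge c\|\eta\|^2$. Since $e^{-N(s,t)}=w_z(s)w_z(t)e^{K_z(s,t)}$, every measure $\mu$ on $\Gamma$ satisfies $e^{-N}[\chi_j\mu]\ge c\|w_z\chi_j\mu\|^2$. All terms of the next sum are therefore non-negative, and
\begin{equation}\label{eq:piece}
(\Phi e^{-N})[\mu]=\sum_le^{-N}[\chi_l\mu]\ge c\|w_z\chi_j\mu\|^2\qquad\text{for all $j$ and $z\in U_j$}.
\end{equation}

Take a second finite smooth partition of unity $(\zeta_i)$, independent of $\lambda$. Choose it so fine that for each $i$ there are $j$ and $z\in U_j$ with $\chi_j>0$ and $D(\cdot,z)\le a/4$ on the support of $\zeta_i$. By Lemma~\ref{lem:metric}, on each edge $D(\cdot,z)$ is $C^1$ with integrable second derivative. As $W^{2,1}(e)\subset H^{6/5}(e)$, it follows that
\[
\|\zeta_i/(w_z\chi_j)\|_{\mathcal H}\le C\lambda^2e^{a\lambda/4}.
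\]
Equations \eqref{eq:mult} and \eqref{eq:piece} now give
\[
\|\mu\|^2\le C\sum_i\|\zeta_i\mu\|^2\le C\lambda^4e^{a\lambda/2}(\Phi e^{-N})[\mu].
\]
Together with \eqref{eq:split} and \eqref{eq:tail}, this shows that there is $\lambda_0$ such that
\begin{equation}\label{eq:large}
e^{-\lambda D}[\mu]\ge\big(c\lambda^{-4}e^{-a\lambda/2}-C\lambda^3e^{-a\lambda}\big)\|\mu\|^2\ge e^{-\lambda h_1^\alpha}\|\mu\|^2,\qquad\lambda\ge\lambda_0.
\end{equation}

\medskip\noindent\emph{Step 2: $0\le\lambda\le\lambda_0$.}
The kernel $\Phi e^{-\lambda D}$ is positive semidefinite, by Lemma~\ref{lem:local} and Schoenberg's theorem on each $U_j$. On intersecting edges,
\[
1-\Phi(s,t)=\tfrac12\sum_j\{\chi_j(s)-\chi_j(t)\}^2
\]
is $O(p^2)$ and has gradient $O(p)$. The derivatives of $e^{-\lambda D}$ of order $j=1,2,3$ are $O(p^{1-j})$, by Lemma~\ref{lem:metric}. Thus $(1-\Phi)e^{-\lambda D}$ is $C^2$ on every rectangle, with uniformly bounded derivatives up to order three. By \eqref{eq:tame}, there is $C_0$ such that
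\begin{equation}\label{eq:small}
e^{-\lambda D}[\mu]\ge-C_0\|\mu\|^2,\qquad0\le\lambda\le\lambda_0.
\end{equation}

\medskip\noindent\emph{Step 3: integration.}
Put $\varepsilon=(C_0+1)^{-1}\exp(-\lambda_0h_2^\alpha)$. By \eqref{eq:large} and \eqref{eq:small},
\[
e^{-\lambda D}[\mu]\ge\big(e^{-\lambda h_1^\alpha}-\varepsilon^{-1}e^{-\lambda h_2^\alpha}\big)\|\mu\|^2,\qquad\lambda\ge0.
\]
Every $r\in\mathcal M_\alpha$ is a positive mixture of the functions $\exp(-\lambda h^\alpha)$. Integrating gives
\[
r(d_\kappa)[\mu]\ge\{r(h_1)-\varepsilon^{-1}r(h_2)\}\|\mu\|^2,
\]
which is positive for $\mu\ne0$ under the stated condition.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}\,(ii)}

Put $\nu=\alpha_m/2\in(1/2,2/3]$ and $\gamma=r(0)-r$. The kernel $\gamma(d_\kappa)$ is non-negative and conditionally negative definite, and its square root satisfies the triangle inequality. Fix a vertex $o$ of degree $m$ and measure coordinates on its edges from $o$. Besides $d_\kappa\le d$, we use only Lemma~\ref{lem:metric}(i) near $o$. The proof therefore also applies to $d$, which equals $p$ there.

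\medskip\noindent\emph{Step 1: a doubling inequality.}
Choose three edges at $o$, and let $h$ be small. For $x$ on the first edge with $d_\kappa(o,x)\le h$, there are unique points $y_2,y_3$ near $o$ on the other two edges at $d_\kappa$-distance $h$ from $x$. They depend continuously on $x$, because $\partial_yd_\kappa=1+O(p)$. As $x$ moves from $o$ to distance $h$, the value $d_\kappa(y_2,y_3)$ passes from $2h+O(h^2)$ to zero. The triangle inequality thus gives $h_0>0$ such that
\[
\gamma(h')\le4\gamma(h),\qquad0\le h'\le3h/2,\quad0<h\le h_0.
\]
If $\gamma(h_0)=0$, then $\gamma$ vanishes on $[0,h_0]$, and the triangle inequality along paths makes $r(d_\kappa)$ constant. Hence $\gamma(h_0)>0$.

If $\gamma$ is bounded away from zero on $(0,h_0]$, there is nothing to prove. Otherwise the last display shows that $\gamma(h)\to0$ as $h\downarrow0$. Then $\gamma(d_\kappa)$ is continuous, by the triangle inequality, and so is $\gamma$ on $[0,h_0]$. In particular, $\gamma(d_\kappa)[\mu]\le0$ also holds for measures of mass zero with a smooth density.

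We shall use this inequality only on sets of diameter at most $h_0$, so we redefine $\gamma(h)=\gamma(h_0)$ for $h>h_0$. The doubling inequality then holds for all $h>0$, and iteration gives
\begin{equation}\label{eq:doubling}
\gamma(h')\le4\max\{1,(h'/h)^4\}\gamma(h),\qquad h,h'>0.
\end{equation}
Thus $g(h)=h^{-2\nu}\gamma(h)$ is positive. We must bound it away from zero as $h\downarrow0$.

\medskip\noindent\emph{Step 2: a test function.}
Let $f(x)=x^{-\nu}e^{-\beta x}$ for $x>0$, where $\beta>0$. Write $*$ for convolution and $(f_1\star f_2)(h)=\int f_1(x)f_2(x+h)\,dx$, and define
\[
F_\beta=(m-1)f*f-2f\star f\qquad\text{on }(0,\infty).
\]
For $\beta=1$ we have $f*f(h)=B(1-\nu,1-\nu)h^{1-2\nu}e^{-h}$. Express $h^{1-2\nu}$ in this formula, and $(x+h)^{-\nu}$ in $f\star f$, as Laplace transforms. With $A=\Gamma(1-\nu)/\Gamma(\nu)$, this gives
\begin{align*}
f*f(h)&=-2A\cos(\pi\nu)\int_0^\infty e^{-(1+z)h}z^{2\nu-2}dz,\\
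f\star f(h)&=A\int_0^\infty e^{-(1+z)h}z^{\nu-1}(z+2)^{\nu-1}dz.
\end{align*}
Since $-(m-1)\cos(\pi\nu)=1$,
\[
F_1(h)=2A\int_0^\infty e^{-(1+z)h}z^{\nu-1}\{z^{\nu-1}-(z+2)^{\nu-1}\}\,dz.
\]
The expression in braces is positive, and is at least $cz^{\nu-2}$ for $z\ge1$. Hence $F_1''>0$, and $F_1''(h)\ge ch^{-2\nu}$ for $h\le2$. As $F_\beta(h)=\beta^{2\nu-1}F_1(\beta h)$,
\begin{equation}\label{eq:positive}
F_\beta''>0\ \text{ on }(0,\infty),\qquad F_\beta''(h)\ge c\beta h^{-2\nu}\ \text{ for }h\le2/\beta.
\end{equation}

\medskip\noindent\emph{Step 3: dyadic pieces.}
From now on $a,b,t,\beta,\rho$ are integer powers of two, and sums over $a$ and $b$ run over such numbers. The number $\rho\le h_0/4$ is small and fixed, and constants do not depend on $a,b,t,\beta$. Choose a smooth $\vartheta\ge0$, supported in $[1/2,2]$, with $\sum_a\vartheta(x/a)=1$ for $x>0$. Put $f_a=f\vartheta(\cdot/a)$ and $w_a=(1+\beta a)^{-6}$. Then
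\[
|f_a^{(j)}|\le Ca^{-\nu-j}w_a,\qquad j\le3.
\]
Let $\mu_a$ have density $f_a'$ on each edge of the star formed by $m$ half-lines. It has mass zero, and for $a\le\rho$ we also regard it as a measure on $\Gamma$ near $o$. The image of $\mu_a\otimes\mu_b$ under $p$ has density
\begin{equation}\label{eq:kab}
k_{ab}=m\{(m-1)f_a*f_b-f_a\star f_b-f_b\star f_a\}''
\end{equation}
on $(0,\infty)$. For $a,b\le\rho$, let $\tilde k_{ab}$ be the density of its image under $d_\kappa$. Both densities are symmetric in $a,b$, and for $a\le b$ they are supported in $[0,4b]$. We claim that, for $a\le b$,
\begin{equation}\label{eq:pairs}
|k_{ab}|\le Ca^{1-\nu}b^{-2-\nu}w_b,\qquad|\tilde k_{ab}-k_{ab}|\le Ca^{1-\nu}b^{-1-\nu}w_b.
\end{equation}

To prove this, consider one of the triangles or rectangles in Lemma~\ref{lem:metric}(i), and extend $d_\kappa$ smoothly from it. Near the origin, the equation $d_\kappa(x,y)=h$ has a smooth solution
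\[
y=Y(x,h)=Y_0(x,h)+O(x^2+h^2),
\]
where $Y_0$ is $x+h$, $x-h$ or $h-x$. In the first two cases, the triangle corresponds to $h\ge0$. The contribution of the region to $\tilde k_{ab}(h)$ is
\[
\int f_a'(x)f_b'(Y)|\partial_hY|\,dx=-\int f_a(x)\,\partial_x\{f_b'(Y)|\partial_hY|\}\,dx,
\]
and its contribution to $k_{ab}(h)$ is obtained by replacing $Y$ by $Y_0$. With $Y_0$, the derivative in the last integral is $O(b^{-2-\nu}w_b)$. For $0\le x,h\le4b$, the derivatives of $Y-Y_0$ of order $j\le2$ are $O(b^{2-j})$, so passing from $Y_0$ to $Y$ changes that derivative by $O(b^{-1-\nu}w_b)$. Since $\int f_a\le Ca^{1-\nu}$, this proves \eqref{eq:pairs}.

By \eqref{eq:pairs}, $\sum_{a,b}k_{ab}$ converges absolutely and locally uniformly on $(0,\infty)$. The sums of $f_a*f_b$ and of $f_a\star f_b$ converge locally in $L^1$ to $f*f$ and $f\star f$, by monotone convergence. Therefore \eqref{eq:kab} gives $\sum_{a,b}k_{ab}=mF_\beta''$.

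\medskip\noindent\emph{Step 4: comparison of scales.}
Let $t\le1/\beta\le\rho$ and $I=\{(a,b):t\le a,b\le\rho\}$. Conditional negative definiteness, applied to $\sum_{t\le a\le\rho}\mu_a$, gives $\sum_I\int\gamma\tilde k_{ab}\le0$. Hence
\begin{equation}\label{eq:three}
m\int_t^\infty\gamma F_\beta''\le\sum_I\int_0^\infty\gamma|k_{ab}-\tilde k_{ab}|+\sum_I\int_0^t\gamma|k_{ab}|+\sum_{I^c}\int_t^\infty\gamma|k_{ab}|.
\end{equation}
Define
\[
\Sigma=\sum_{t\le b\le1/\beta}bg(b),\qquad\bar g(t)=\sum_{b\ge t}(t/b)^{1-\nu}g(b).
\]
By \eqref{eq:doubling} and \eqref{eq:positive}, the left side of \eqref{eq:three} is at least $c\beta\Sigma$. For $b\ge1/\beta$, equation \eqref{eq:doubling} gives $g(b)\le4(\beta b)^3g(1/\beta)$, and so
\begin{equation}\label{eq:sigma}
\sum_{b\ge t}bw_bg(b)\le C\Sigma.
\end{equation}
By symmetry it suffices to estimate the terms with $a\le b$, for which \eqref{eq:doubling} and \eqref{eq:pairs} give
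\[
\int\gamma|k_{ab}|\le C(a/b)^{1-\nu}w_bg(b),\qquad\int\gamma|k_{ab}-\tilde k_{ab}|\le C(a/b)^{1-\nu}bw_bg(b).
\]
The first sum in \eqref{eq:three} is thus at most $C\Sigma$, by \eqref{eq:sigma}. The second is at most $Ct\gamma(t)\sum_{b\ge t}b^{-1-2\nu}\le Cg(t)$. In the third, the terms with $b>\rho$ contribute at most $C\sum_{b>\rho}w_bg(b)\le C\Sigma$, since $\rho$ is fixed. The remaining terms have $a<t$ and vanish unless $b\ge t/2$, so they contribute at most $C\bar g(t)$.

Altogether, $c\beta\Sigma\le C\Sigma+C\bar g(t)$. For large $\beta$, the term $C\Sigma$ can be absorbed on the left. As $g(1/\beta)\le\beta\Sigma$, there is a power of two $b_1\le\rho$ such that
\begin{equation}\label{eq:harnack}
g(b)\le C\bar g(t),\qquad t\le b\le b_1.
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
For $t\le b_1$, put $g^*(t)=\sup_{b\ge t}g(b)$, which is finite. Since $\gamma$ is bounded, $g(b)\le Cg(b_1)$ for $b\ge b_1$. Thus \eqref{eq:harnack} gives $g^*(t)\le C\bar g(t)$. Splitting the sum $\bar g(t)$ at $b=Mt$ and using \eqref{eq:doubling}, we obtain
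\[
g^*(t)\le C_Mg(t)+CM^{\nu-1}g^*(t),\qquad M\ge1.
\]
Fix $M$ with $CM^{\nu-1}\le1/2$. Then $g(t)\ge cg^*(t)\ge cg(b_1)>0$ for all powers of two $t\le b_1$. By \eqref{eq:doubling}, this proves \eqref{eq:lower}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:allranges}}

\noindent(i)
Conditional negative definiteness passes to smaller powers and to pointwise limits. Hence $d_\kappa^\alpha$ has this property exactly when $\alpha\le\alpha_*$, and the claim follows from the theorems of Schoenberg and Bernstein.

\medskip\noindent(ii)
The upper bound follows from (i) and Theorem~\ref{thm:main}\,(ii), applied to $\exp(-h^\alpha)$.

For the lower bound, let $\mu$ be a contrast with flow $f$, and let $1<\alpha\le4/3$. Put
\[
|f|^2=\sum_e\|f_e\|_{H^{-1/5}(\mathbb R)}^2,\qquad R_\alpha(f)=-\sum_{e,e'}\iint\partial_x\partial_yE_\alpha\,f_ef_{e'}.
\]
Extend the $E_\alpha$ to $\mathbb R^2$ by a fixed bounded extension operator. Lemma~\ref{lem:metric}(iii) and $H^{2/5}\subset H^{1/5}\otimes H^{1/5}$ show that $R_1$ is continuous in the norm $|\cdot|$, and that $|R_\alpha(f)-R_1(f)|\le o(1)|f|^2$ as $\alpha\downarrow1$. Each edge meets at most $2(m-1)$ others. Thus \eqref{eq:flow}, Lemma~\ref{lem:mellin}(i) and \eqref{eq:fourier} give
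\begin{equation}\label{eq:garding}
\begin{aligned}
-d_\kappa^\alpha[\mu]&\ge\alpha(\alpha-1)\{1-2(m-1)s_\alpha\}\sum_eW_\alpha(f_e)+R_\alpha(f)\\
&=c_\alpha\sum_e\int|\xi|^{1-\alpha}|\hat f_e|^2d\xi+R_\alpha(f),
\end{aligned}
\end{equation}
where $c_\alpha\to1/\pi$ as $\alpha\downarrow1$.

For $\alpha=1$, the increment of $-|x-y|$ over a product of two intervals is twice the length of their intersection, and that of $x+y$ is zero. Hence $-d_\kappa[\mu]=2\|f\|_{L^2}^2+R_1(f)$. By \eqref{eq:metric}, $d_\kappa(s,t)$ is the squared norm of $\delta_s-\delta_t$ in the Hilbert space dual to $q_\kappa$, so $-d_\kappa[\mu]$ is twice the squared norm of $\mu$. Consequently, for every non-constant $u\in H^1(\Gamma)$,
\begin{equation}\label{eq:strict}
2\|f\|_{L^2}^2+R_1(f)\ge\frac2{q_\kappa(u)}\Big(\sum_e\int_ef_eu'\Big)^2.
\end{equation}
By density, this holds for all $f\in L^2(\Gamma)$. Let $Z$ be the space of $f\in L^2(\Gamma)$ for which the right side vanishes for every $u$. Its elements are constant on each edge and are flows of the zero measure. Every contrast therefore has a flow orthogonal to $Z$.

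Suppose that $\alpha_*\le1$. Then there are exponents $\alpha^{(j)}\downarrow1$ and contrasts for which the left side of \eqref{eq:garding} is negative. Choose their flows $f^j\perp Z$, normalised by $|f^j|=1$. By \eqref{eq:garding}, the $f_e^j$ are bounded in $H^{-1/10}(\mathbb R)$. They have fixed compact supports, so Rellich's theorem gives a subsequence converging in $|\cdot|$ to some $f$ with $|f|=1$. We may assume that the Fourier transforms converge almost everywhere. Fatou's lemma in \eqref{eq:garding} shows that $f\in L^2(\Gamma)$ and $2\|f\|_{L^2}^2+R_1(f)\le0$. By \eqref{eq:strict}, $f\in Z$. On the other hand, $\int f_e^j\to\int f_e$ for each edge, so $f\perp Z$. Thus $f=0$, a contradiction.

\medskip\noindent(iii)
On a tree, $d_0=d$. For distinct edges at distance $\ell\ge0$, we have $d=x+y+\ell$ in coordinates measured from their nearest endpoints. Up to sign, their contribution to \eqref{eq:flow} for $K=d^\alpha$ is $\alpha(\alpha-1)V_\alpha$, evaluated at the two flows translated by $\ell/2$. Since $W_\alpha$ is invariant under translation and reflection, Lemma~\ref{lem:mellin}(i) gives
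\[
-d^\alpha[\mu]\ge\alpha(\alpha-1)\{1-(n-1)s_\alpha\}\sum_eW_\alpha(f_e).
\]
The right side is zero for $\alpha=\alpha_n$, so $\alpha_*\ge\alpha_n$. For a star, $m=n$, and (ii) gives equality.

\medskip\noindent(iv)
Given $\alpha>1$, choose $n$ with $\alpha_n<\alpha$. By (iii), a star with $n$ edges carries a contrast with $d^\alpha[\mu]>0$. Replace its centre by a short path, and attach the $n$ edges at distinct points of this path. The resulting tree has maximum degree three, and the strict inequality persists if the path is short enough. By \eqref{eq:metric}, multiplying all edge lengths by $\delta$ turns $d_\kappa$ into $\delta d_{\delta\kappa}$. Since $d_{\delta\kappa}\to d_0=d$ as $\delta\downarrow0$, a sufficiently small copy of the tree has $\alpha_*<\alpha$.\hfill$\square$

\subsection{Proof of Corollary~\ref{cor:matern}}

Part (i) follows from Proposition~\ref{prop:classes} and Theorem~\ref{thm:allranges}. In (ii), both families belong to $\mathcal M_{\alpha_m}$ and satisfy $r(2)/r(1)\to0$ as $\beta\to\infty$, so Theorem~\ref{thm:main}\,(i) applies for large $\beta$. Since $\alpha>\alpha_*$, there is a contrast with $d_\kappa^\alpha[\mu]>0$, and
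\[
r(d_\kappa)[\mu]=-c\beta^\alpha d_\kappa^\alpha[\mu]+o(\beta^\alpha)<0
\]
for small $\beta$. In (iii), $1-r(h)=O(h^\alpha)$, except for the Mat\'ern function with $\nu\ge1$, for which $1-r(h)=O\{h^2\log(1/h)\}$. In either case $1-r(h)=o(h^{\alpha_m})$, which Theorem~\ref{thm:main}\,(ii) excludes.\hfill$\square$

\end{document}
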